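# Stochastic differential games with private information: Equilibria as limits of stochastic extensive forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact equilibria are shown to exist in continuous-time games with finitely many agents, private types, a hidden state, and public and private Brownian signals whose bounded drift is controlled by all agents. Action spaces are compact. Drift and payoffs may be path-dependent and merely measurable in types and signals, and no convexity, Markov, or Isaacs condition is imposed. Agents may randomise in a non-anticipative way, and at each instant a public lottery and a private lottery for each agent are drawn. Signals are indexed by these draws, so that Brownian motion becomes a white noise in time and lottery space. The equilibrium outcomes of this game are precisely the limits of approximate equilibrium outcomes of the well-posed stochastic extensive forms obtained by discretising time. Without the instantaneous public lottery, existence fails.

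## Introduction

Stochastic extensive forms, introduced by Rapsch in [19], give a decision-theoretic meaning to games in which each agent has a separate flow of exogenous information, Brownian noise included. Forms built on action paths are well-posed when time is well-ordered. This suggests reading a stochastic differential game as a limit of such forms, and [19, 20] ask what that limit means. The thesis [20] develops a notion of convergence for action processes. For equilibrium analysis, two questions remain. Which continuous-time game describes the limits of the equilibria of the extensive forms? And does that game have an equilibrium? We answer both for games with public and private Brownian signals.

Under public monitoring, there is a developed theory of equilibria in public strategies ([21, 2]). Its relation to discrete time is studied in [22], where correlated strategies play an essential role. In continuous-time games with finitely many observed states, public signals restore the existence of Markov equilibria ([15]). With private signals, the available results rely on special structure. In linear-quadratic Gaussian models, linear equilibria are constructed in [5] and reduced to a deterministic fixed point problem in [1]. For teams, existence results are given in [4, 18]. The general theorems for infinite games in [16, 12, 17, 11] concern static or discrete-time models. We are not aware of a general existence or limit theorem for exact equilibria of nonzero-sum games with private Brownian signals.

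The difficulty is that discrete-time equilibria may oscillate ever faster. Replacing an oscillating action by its average, as in relaxed control, loses two things. Agents who oscillate in phase are correlated. Moreover, an oscillation can carry a message, which its addressee recovers from the signal although the average drift is zero. The patterns used may themselves depend on public and private information. A priori, one might therefore expect the limit to require secret channels and correlation devices for every group of agents.

We show that it does not. It suffices to draw, at each instant, one public lottery and one private lottery per agent, and to let each agent sort the signal increments by the draws that agent has seen. The main result, Theorem 3.5, states that **this game always has an exact equilibrium, and its equilibrium outcomes are exactly the limits of outcomes of $\varepsilon_n$-equilibria of the extensive forms, with $\varepsilon_n\to0$.** Proposition 3.8 gives a two-agent game with no equilibrium unless the public lottery is used.

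The central step is to extract the lotteries from an arbitrary sequence of strategy profiles. The public lottery is built from the list of actions that fictitious copies of the agents would currently take. Given this list, the real agents' oscillations are asymptotically independent. This is a non-anticipative version of regularisation by sampling ([9, 23]). It is combined with the four-copy Cauchy–Schwarz argument from the theory of quasi-random graphs ([6]).

Several other ingredients are known. We use a reference measure as in [25], white noise for relaxed controls as in [7], wide-sense admissibility as in [8], and conditional laws as additional variables in weak limits as in [3]. Characterising limit equilibria through $\varepsilon$-equilibria goes back to [10], and restoring existence by public randomisation to [12].

The assumptions have real content. Volatility is not controlled, the drift is bounded, and each signal is seen by one agent, by all agents, or by none. In particular, the linear-quadratic models cited above are not special cases. All proofs are collected in the appendix.

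## Notation

- $D_n=\{l2^{-n}\mid l=0,1,\dots\}$ and $D=\bigcup_nD_n$. A *step process* on $D_n$ is constant on each period $(t,t+2^{-n}]$, $t\in D_n$.
- $\mathcal M(E)$, for a compact metric space $E$, is the set of Borel measures on $\mathbb R_+\times E$ whose time marginal is Lebesgue measure. It is compact and metrisable in the vague topology.
- $[z]=dt\,\delta_{z(t)}\in\mathcal M(E)$ is the occupation measure of a path $z$, and $[z,z']$ is that of a pair of paths.
- $\Rightarrow$ denotes convergence in law, and $\mathcal A\perp\mathcal B\mid\mathcal E$ conditional independence.
- $\sigma$-algebras are compared modulo null sets. The predictable $\sigma$-algebra of a filtration $\mathcal G$ is generated by the sets $E\times(s,t]$ with $E\in\mathcal G_s$.

## 1 Games with Brownian signals

This section fixes the data and associates with them a sequence of extensive forms $\Gamma_n$ and a continuous-time game $\Gamma$.

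### 1.1 Preliminaries: Game data

Let $I=\{1,\dots,N\}$ be the set of agents and $K=I\cup\{*\}$. The index $0$ marks what is public, $i\in I$ what is private to $i$, and $*$ what is hidden.

For each $k\in\{0\}\cup K$, fix a Polish probability space $(\Theta^k,\nu^k)$ of types and a dimension $d_k\ge0$. Put $\Theta=\prod_k\Theta^k$, $\nu=\bigotimes_k\nu^k$, and $d=\sum_kd_k$. The common prior has an arbitrary density $p$ with respect to $\nu$. Each agent has a non-empty compact metric action space $A^i$, and $A=\prod_iA^i$. An *outcome* is an element
$$(\theta,x,m)\in W=\Theta\times C(\mathbb R_+;\mathbb R^d)\times\mathcal M(A).$$
Two outcomes *agree up to time $T$* if they have the same $\theta$ and the same restrictions of $x$ and $m$ to $[0,T]$.

**Definition 1.1.**

1. A *drift* is a bounded Borel map $b\colon\mathbb R_+\times W\times A\to\mathbb R^d$ such that $b(t,\theta,x,m,a)$ is continuous in $(m,a)$ and depends on the outcome only up to time $t$.
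2. A *payoff function* is a bounded Borel map $g\colon W\to\mathbb R$ that is continuous in $m$ and satisfies
$$\sup\{|g(w)-g(w')| : w,w'\text{ agree up to time }T\}\to0\qquad(T\to\infty).$$

Throughout, a drift $b$ and payoff functions $g^1,\dots,g^N$ are fixed. Informally, $X=(X^0,X^1,\dots,X^N,X^*)$ is a Brownian motion with drift $b$, and agent $i$ observes $\theta^0,\theta^i,X^0,X^i$.

Finite-horizon payoffs and discounted flows $\int e^{-rt}f(t,\theta,x_t,a)\,m(dt,da)$ are included. So are additional hidden states, noisy or not, that are non-anticipative Borel functions of the outcome and continuous in $m$.

We write $g_T$ for $g$ evaluated at the outcome in which $x$ is stopped at $T$ and a fixed action is taken afterwards. Then $g_T\to g$ uniformly.

### 1.2 Action path extensive forms

Fix $n$. Under a reference measure $Q$, let $\theta$ have law $\nu$, let $X$ be a standard Brownian motion in $\mathbb R^d$, and let $\xi^k_t$, for $k\in\{0\}\cup I$ and $t\in D_n$, be uniform lotteries. All of these are independent. The symbol $\mathbb E$ always refers to the reference measure.

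The $k$-th *source* $\omega^k$ consists of $\theta^k$, $X^k$ and, if $k\ne*$, the lotteries $\xi^k$. A step process is *public* if its value on each period is a measurable function of $\omega^0$ up to the start of that period. It is *known to $i$* if the same holds with $(\omega^0,\omega^i)$ in place of $\omega^0$.

A *strategy of $i$ in $\Gamma_n$* is an $A^i$-valued step process known to $i$. For a profile $a$, put $B_t=b(t,\theta,X,[a],a_t)$ and
$$L_T=p(\theta)\exp\Big(\int_0^TB_t\cdot dX_t-\frac12\int_0^T|B_t|^2dt\Big).$$
The *outcome law* $P^a$ is the unique probability measure on $W$ that agrees, up to each time $T$, with the law of $(\theta,X,[a])$ under $L_T\cdot Q$. By Girsanov's theorem, this realises the informal description above. Expected payoffs are $G^i(a)=\int g^i\,dP^a$.

In the language of [19], the sources form the exogenous scenario, and agents receive exogenous information only. Monitoring enters through the factor $L_T$. The resulting action path form has well-ordered time and is well-posed ([19, Subsection 3.7]).

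### 1.3 Definition: The continuous-time game

A point $y=(u,v^1,\dots,v^N)\in[0,1]^{1+N}$ represents a public draw $u$ and private draws $v^i$. Let
$$H=L^2(\mathbb R_+\times[0,1]^{1+N};\mathbb R^d).$$
A *white noise* is a centred Gaussian family $(Z(\varphi))_{\varphi\in H}$ whose covariance is the inner product of $H$. It determines a Brownian motion $X$ by $z\cdot X_t=Z(z1_{[0,t]})$, $z\in\mathbb R^d$.

For $J\subseteq K$, let $H_J$ consist of those $\varphi$ that depend on $y$ only through $u$ and $(v^j)_{j\in J\cap I}$, and whose components outside the blocks $\{0\}\cup J$ vanish. The orthogonal projection $\Pi_J$ onto $H_J$ averages over the other draws and deletes the other blocks. These projections commute with time cut-offs, and $\Pi_J\Pi_{J'}=\Pi_{J\cap J'}$.

Let $H_{J,t}$ consist of the elements of $H_J$ vanishing after $t$, and put
$$\mathcal S^J_t=\sigma\big(\theta^0,\ (\theta^k)_{k\in J},\ Z(\varphi):\varphi\in H_{J,t}\big).$$
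We abbreviate $\{i\}$ to $i$ and write $\mathcal S^0=\mathcal S^\emptyset$ and $\mathcal S=\mathcal S^K$. Thus $\mathcal S^i$ describes the signals of $i$, sorted by the draws $u$ and $v^i$.

**Definition 1.2.** A *causal randomisation* is a probability space carrying $\theta\sim\nu$, a white noise $Z$, and filtrations $\mathcal G^0\supseteq\mathcal S^0$ and $\mathcal G^i\supseteq\mathcal S^i\vee\mathcal G^0$, $i\in I$, subject to the following conditions. With
$$\mathcal F_t=\mathcal S_t\vee\bigvee_{i\in I}\mathcal G^i_t,\qquad \mathcal A^i=\mathcal S_\infty\vee\mathcal G^0_\infty\vee\bigvee_{j\in I\setminus\{i\}}\mathcal G^j_\infty,$$
we require for all $t$ and $i$:

- **(C0)** the variables $Z(\varphi)$, with $\varphi$ vanishing on $[0,t]$, are independent of $\mathcal F_t$;
- **(C1)** $\mathcal G^0_t\perp\mathcal S_\infty\mid\mathcal S^0_t$;
- **(C2)** $\mathcal G^i_t\perp\mathcal A^i\mid\mathcal S^i_t\vee\mathcal G^0_t$.

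Condition (C1) allows random public messages that depend only on past public signals. Condition (C2) allows each agent a private random device that depends only on that agent's past observations. No device can read or transmit another agent's private information.

**Definition 1.3.** Given a causal randomisation, a *strategy of $i$ in $\Gamma$* is a $\mathcal G^i$-predictable field $a^i(t,u,v^i)$ with values in $A^i$. For a profile $a$, put
$$[a]=dt\int\delta_{a(t,y)}\,dy,\qquad B(t,y)=b\big(t,\theta,X,[a],a(t,y)\big),$$
$$L_T=p(\theta)\exp\Big(Z(B1_{[0,T]})-\tfrac12\|B1_{[0,T]}\|_H^2\Big).$$
Here $Z(B1_{[0,T]})$ is the Itô integral of an $\mathcal F$-predictable field ([24, Chapter 2]). The outcome law $P^a$ and the payoffs $G^i(a)$ are defined as in Subsection 1.2.

Every profile has a unique outcome law, so no restriction on the combination of strategies is needed. If a profile does not depend on $y$, then $L_T$ is the usual Girsanov density. In particular, the profiles of $\Gamma_n$ are profiles of $\Gamma$, for the randomisation generated by the lotteries $\xi$.

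### 1.4 Strategies

For two profiles on the same randomisation, let
$$\operatorname{dist}(a,a')=\mathbb E\iint e^{-t}\,d_A\big(a(t,y),a'(t,y)\big)\,dy\,dt .$$

**Lemma 1.4.** *For every payoff function $g$, the map $a\mapsto\int g\,dP^a$ is uniformly continuous with respect to $\operatorname{dist}$. The modulus does not depend on the randomisation.*

Call a strategy *elementary* if, for some $q$, it has finitely many values, is constant on the dyadic boxes of side $2^{-q}$, and is a fixed action after time $q$. With $t_k=k2^{-q}$, we also require its list $\gamma^i_k$ of values on $(t_k,t_{k+1}]$ to be $\mathcal G^i_{t_k}$-measurable. We call $\gamma^i_k$ a *plan*. Elementary strategies are dense.

Call a strategy *pure* if it is predictable for $\mathcal S^i\vee\mathcal G^0$.

**Lemma 1.5.** *For any $a^{-i}$, the supremum of $G^i(\cdot,a^{-i})$ over all strategies equals its supremum over pure strategies.*

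Consequently, an agent who has no profitable deviation cannot obtain one by switching to another private device.

## 2 Limits of action path extensive forms

We now show how the structure of $\Gamma$ emerges from arbitrary profiles of the games $\Gamma_n$. Optimality plays no role in this section. The index $n$ may run through a subsequence, and further independent lotteries may be added to the private sources.

### 2.1 Labellings

A *copy* of a process known to $i$ is obtained by replacing $\omega^i$ with an independent copy while keeping $\omega^0$. Different copies use independent private sources.

**Definition 2.1.** A *labelling* is a sequence $y_n=(u_n,v^1_n,\dots,v^N_n)$ of step processes with coordinates in $[0,1]$, where $u_n$ is public and $v^i_n$ is known to $i$, with the following property. For every finite family $(v_n^r)_{r\in R}$ of copies of the processes $v^i_n$, several per agent being allowed,
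$$[u_n,(v^r_n)_{r\in R}]\to\text{Lebesgue measure, in probability.}\tag{2.1}$$
It *resolves* profiles $a_n$ if, for each $i$, every limit in law of $[u_n,v^i_n,a^i_n]$ is almost surely of the form $dt\,du\,dv\,\delta_{f(t,u,v)}$, with a random function $f$.

The two requirements compete. Fresh lotteries satisfy (2.1) but explain nothing about the actions. Labels that simply encode the actions inherit their correlations. To reconcile the two, we need a quantile transform that does not look ahead. Let $\mathcal C\subseteq[0,1]$ be the Cantor set.

**Lemma 2.2.** *Let $c_n$ and $\kappa_n$ be step processes with values in a compact metric space $E$ and in $\mathcal C$, respectively. Suppose that*
$$[c_n,\kappa_n]\Rightarrow\eta=\mu(dt,dc)\,\alpha(t,c;d\kappa).$$
*Then there are $[0,1]$-valued step processes $v_n$, with $v_n(t)$ a function of $(c_n(s),\kappa_n(s))_{s\le t}$, such that $[c_n,\kappa_n,v_n]$ converges in law to the image of $\eta$ under*
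$$(t,c,\kappa)\mapsto\big(t,c,\kappa,\alpha(t,c;[0,\kappa])\big).$$

**Theorem 2.3.** *Every sequence of profiles $a_n$ of $\Gamma_n$ has a subsequence that is resolved by a labelling. If the profiles do not depend on $\omega^0$, the labelling can be chosen not to depend on it either.*

### 2.2 Information

Let $\mathcal T\subseteq H$ be the countable dense set of rational linear combinations of indicators of bounded dyadic boxes times coordinate vectors. It is stable under each $\Pi_J$ and under cut-offs at times in $D$. Given a labelling and $\varphi\in\mathcal T$, put
$$Z_n(\varphi)=\int\varphi(t,y_n(t))\cdot dX_t,\qquad \Delta_n(\varphi)=e^{\mathrm iZ_n(\varphi)}-e^{-\|\varphi\|^2/2}.$$
Let $\mathcal F^n_t$ be generated by $\theta$, *all* lotteries, and $X$ up to time $t$.

The next lemma says that agents asymptotically learn nothing about the part of the noise that $\Gamma$ hides from them.

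**Lemma 2.4.** *Let $\varphi\in\mathcal T$ vanish on $[0,t]$, let $J\subseteq K$, and put $J'=K\setminus J$. Let $U_n,V_n,V'_n$ be uniformly bounded complex variables. Suppose that $U_n$ is $\mathcal F^n_t$-measurable, $V_n$ is a function of $(\omega^0,\omega^J)$, and $V'_n$ is a function of $(\omega^0,\omega^{J'})$.*

1. *$\mathbb E[U_n\Delta_n(\varphi)]\to0$.*
2. *If $\Pi_J\varphi=0$, then $\mathbb E[U_nV_n\Delta_n(\varphi)]\to0$.*
3. *If $\Pi_J\varphi=\Pi_{J'}\varphi=0$, then $\mathbb E[V_nV'_n\Delta_n(\varphi)]\to0$.*

*Parts 1 and 2 need (2.1) only for families containing at most one copy of each agent in $J$.*

### 2.3 Induced outcomes

**Lemma 2.5.** *Let $y_n$ be $\mathcal F^n$-predictable step processes such that $[y_n]$ tends to Lebesgue measure in probability. Let $a_n$ be profiles, and let $\Xi_{n,s}$, $s\in D$, be $\mathcal F^n_s$-measurable variables with values in Polish spaces. Suppose that*
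$$\big(\theta,X,(Z_n(\varphi))_{\varphi\in\mathcal T},[y_n,a_n],(\Xi_{n,s})_s\big)\Rightarrow\big(\theta,X,Z,\rho,(\Xi_s)_s\big),$$
*where $\rho=dt\,dy\,\delta_{a(t,y)}$. Let $\mathcal F_t$ be generated by $\theta$ and by $Z,\rho,\Xi$ up to time $t$.*

*Then $Z$ extends to a white noise that satisfies (C0) and determines $X$, and $a$ has a predictable version. With $P^a$ given by the formulae of Definition 1.3, we have $\int g\,dP^{a_n}\to\int g\,dP^a$ for every payoff function $g$.*

## 3 Existence and characterisation of equilibrium

We apply these results to equilibria and then examine the role of the lotteries by means of examples.

### 3.1 Equilibria and their limits

**Definition 3.1.** A profile $a$ of $\Gamma_n$ is an *$\varepsilon$-equilibrium* if $G^i(\beta,a^{-i})\le G^i(a)+\varepsilon$ for every agent $i$ and every strategy $\beta$ of $i$. An *$\varepsilon$-equilibrium of $\Gamma$* is a causal randomisation together with a profile satisfying the same inequalities. For $\varepsilon=0$, we speak of an *equilibrium*.

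The following lemma is a standard finite approximation, in the spirit of [16, 17].

**Lemma 3.2.** *For all $n$ and $\varepsilon>0$, the game $\Gamma_n$ has an $\varepsilon$-equilibrium that does not use the public lotteries.*

The next two propositions pass from $\Gamma_n$ to $\Gamma$ and back.

**Proposition 3.3.** *Let $a_n$ be $\varepsilon_n$-equilibria of $\Gamma_n$ along a subsequence, with $\varepsilon_n\to0$. Then there are a further subsequence and an equilibrium $a$ of $\Gamma$ such that $\int g\,dP^{a_n}\to\int g\,dP^a$ for every payoff function $g$.*

**Proposition 3.4.** *For every equilibrium $a$ of $\Gamma$, there are $\varepsilon_n\to0$ and $\varepsilon_n$-equilibria $a_n$ of $\Gamma_n$, for all $n$, such that $P^{a_n}\to P^a$ weakly.*

Together they give the main result.

**Theorem 3.5.** *For all game data as in Subsection 1.1, the following statements hold.*

1. *$\Gamma$ has an equilibrium, and its set of equilibrium outcome laws is weakly compact.*
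2. *For a probability measure $P$ on $W$, the following are equivalent:*

   *(a) $P$ is the outcome law of an equilibrium of $\Gamma$;*

   *(b) $P$ is the weak limit of outcome laws of $\varepsilon_n$-equilibria of $\Gamma_n$, for some $\varepsilon_n\to0$;*

   *(c) statement (b) holds along a subsequence.*

   *In (b) and (c), the expected payoffs converge as well.*
3. *If $\Theta^0$ is a singleton and $d_0=0$, there is an equilibrium without public messages, that is, with $\mathcal G^0$ trivial.*

In the situation of Part 3, the agents' devices are independent under the reference measure. They share only the coordinate $u$, which arises from a deterministic schedule in $\Gamma_n$.

### 3.2 Dynamic rationality

Since $L_T/p(\theta)>0$ wherever $p(\theta)>0$, no deviation of an opponent makes a null set of finite signal histories possible. Beliefs are therefore determined by Bayes' rule.

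Fix an equilibrium $a$ and a bounded $\mathcal G^i$-stopping time $\tau$. For a strategy $\beta$ of $i$, let
$$V_\tau(\beta)=\lim_{T\to\infty}\mathbb E[L_Tg^i_T\mid\mathcal G^i_\tau],$$
computed for $(\beta,a^{-i})$. Up to the normalising factor $\mathbb E[L_\tau\mid\mathcal G^i_\tau]$, this is the conditional expected payoff of $i$.

**Proposition 3.6.** *If $\beta=a^i$ up to time $\tau$, then $V_\tau(\beta)\le V_\tau(a^i)$ almost surely.*

Thus equilibrium strategies remain optimal at all bounded stopping times of the agent's information. They do not prescribe a continuation after the agent's own past deviations.

### 3.3 Simple examples

The first example explains why signals have to be indexed by the draws.

**Example 3.7.** Let agent 1 have a type $\theta^1=\pm1$ and actions $\pm1$. Let the private signal of agent 2 have drift $a^1$. In $\Gamma_n$, let agent 1 play $(-1)^l\theta^1$ in period $l$.

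In the limit, the signal is a driftless Brownian motion independent of $\theta^1$. Yet for every $n$, the alternating sum of its increments has drift $\theta^1$. In $\Gamma$, this behaviour is represented by $a^1=\theta^1\operatorname{sgn}(u-\frac12)$, and agent 2 reads the message from $Z(1_{[0,t]}\operatorname{sgn}(u-\frac12))$.

The coordinate $v^i$ has a similar purpose. It lets an agent interpret signals in the light of the agent's own mixed actions, as in the private strategies of [14].

The second example shows that $u$ is needed for existence, even if arbitrary public messages are allowed. Its mechanism is inspired by Kakutani's fixed-point-free map of the Hilbert ball ([13]).

There are two agents and neither types nor signals. Agent 1 chooses $a\in\{-1,1\}$ and agent 2 chooses $(c,\sigma)\in\{-1,1\}\times\{0,1\}$. Let $\epsilon_l(t)$ be the $l$-th binary digit of $t$, and let $f(t)=\sum_{k\ge1}2^{-k}\epsilon_{3k}(t)$. Put
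$$Y_t=\int_{[0,t]\times A}a\,dm,\qquad R=\int_{[0,1]\times A}ac\,dm,\qquad S=\int_{[0,1]\times A}\sigma\,dm,$$
$$g^1=S\int_0^1f\,dY-\frac12\int_0^1Y_t^2\,dt,\qquad g^2=-(1-R)(2-S)-\frac{S^2}2 .$$

**Proposition 3.8.** *On no causal randomisation does this game have an equilibrium in which the strategy of agent 1 is independent of $u$. The profile $a=c=\operatorname{sgn}(u-\frac12)$, $\sigma=0$, is an equilibrium.*

### 3.4 Discussion on ordinary relaxed controls

In some games the coordinate $u$ can be removed. Suppose that $b$ does not depend on the current action, and that $b$ and the $g^i$ depend on $m$ only through its marginals $m^i\in\mathcal M(A^i)$. This covers agents who steer a hidden state additively, bear additive action costs, and observe the state through uncontrolled sensors.

Then $L_T$ and the payoffs involve only $\theta$, $X$, and the $m^i$. Composing each strategy with a measure-preserving map $v^i\mapsto(u,v^i)$ leaves these objects unchanged and removes $u$. In the absence of public types and signals, Theorem 3.5 therefore yields an exact equilibrium in ordinary wide-sense relaxed controls, with no correlation device.

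## Conclusion

Games with public and private Brownian signals have exact equilibria once instantaneous lotteries are part of the rules. The same rules describe all limits of approximate equilibria of the action path extensive forms, and they create no other equilibrium outcomes. For this class, the interpretation of a stochastic differential game as a limit of well-posed extensive forms thus holds at the level of equilibria.

The devices in Definition 1.2 are causal in the wide sense, and we do not claim that they can always be generated by independent draws. Controlled volatility and signals shared by some but not all agents are not treated here.

## Appendix A. Proofs

We use the following standard facts.

**(T1) Disintegration.** Every $\eta\in\mathcal M(E\times E')$ can be written as $\mu(dt,dc)\,\alpha(t,c;dc')$, with a kernel $\alpha$ that is a predictable function of $\eta$. To obtain it, differentiate from the left in time, and then in $c$ along refining finite partitions. In particular, if an adapted random measure has the form $dt\,dy\,\delta_{a(t,y)}$, then $a$ has a predictable version.

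**(T2) Approximation.** Let a filtration be generated by Polish-valued variables $\Xi_s$, $s\in D$. Consider finite sums of terms $f\,1_{(s,s']}(t)\chi(c)$, where $s,s'\in D$, $f$ is a bounded continuous function of finitely many variables up to time $s$, and $\chi\in C(E)$. By the monotone class theorem, these sums are dense in $L^2$ of any finite measure on the product of the predictable $\sigma$-algebra with the Borel sets of $E$.

On the lottery space, $\chi$ may instead be the indicator of a dyadic box. Likewise, every strategy is a limit of elementary strategies whose plans are almost surely continuous functions of finitely many available variables. This holds because continuity sets form a generating algebra.

**(T3) Measurable functions.** Suppose that $(\zeta_n,\zeta'_n)\Rightarrow(\zeta,\zeta')$ and all $\zeta_n$ have the same law. By Lusin's theorem, $F(\zeta_n)$ then converges jointly with this pair, for every Borel map $F$ between Polish spaces.

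**(T4) Uniform integrability.** We have $\mathbb E[L_T^2\mid\theta]\le e^{T\|b\|_\infty^2}p(\theta)^2$. Hence, for fixed $T$, the likelihoods of all profiles are uniformly integrable.

### A.1 Section 1

*Proof of Lemma 1.4.* We may replace $g$ by $g_T$. Let $\operatorname{dist}(a_k,a'_k)\to0$, where the randomisation may vary with $k$. Then the distance between $[a_k]$ and $[a'_k]$ tends to zero in probability.

For fixed $(t,\theta,x)$, both $b$ and $g_T$ are uniformly continuous in their remaining arguments. The law of $(\theta,X)$ does not depend on $k$. Dominated convergence, applied to the moduli of continuity, gives
$$\mathbb E\|(B_k-B'_k)1_{[0,T]}\|^2\to0.$$
It also shows that the difference between the two values of $g_T$ tends to zero in probability. By the Itô isometry, so does the difference of the likelihoods. Now apply (T4). ∎

**Lemma A.1.** *Consider an elementary profile with plans $\gamma^i_k$ on a common grid $(t_k)$. Adjoin independent uniform variables $\zeta^j_k$, $j\in\{0\}\cup I$. Then there are independent uniform variables $\xi^j_k$, independent of $(\theta,Z)$, such that:*

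1. *$\xi^j_k$ is measurable for $\mathcal G^j_{t_k}\vee\sigma(\zeta^j_k)$;*
2. *for $i\in I$, the family $\xi^i$ is independent of $\mathcal A^i\vee\sigma(\zeta^j:j\ne i)$;*
3. *$\gamma^i_k$ is measurable for $\mathcal S^i_{t_k}\vee\sigma(\xi^0_l,\xi^i_l:l\le k)$.*

*Proof.* Code plans by real numbers. Let $F$ be the conditional distribution function of $\gamma=\gamma^i_k$ given $\mathcal S^i_{t_k}\vee\mathcal G^0_{t_k}$ and the earlier plans of $i$. By (C2), $F$ is also its conditional distribution function given $\mathcal A^i$ and those plans. Hence
$$\xi^i_k=F(\gamma-)+\zeta^i_k\big(F(\gamma)-F(\gamma-)\big)$$
is uniform and independent of the $\sigma$-algebra generated by $\mathcal A^i$, the earlier plans, and all other $\zeta$'s. Moreover, $\gamma$ is the $F$-quantile of $\xi^i_k$.

Each $F$ depends on only countably many events of $\mathcal G^0_{t_k}$. Code these events, for all $i$, by one real $\mathcal G^0_{t_k}$-measurable variable $\gamma^0_k$. Apply the same transform to $\gamma^0_k$, conditioning on $\mathcal S^0_{t_k}$ and $(\gamma^0_l)_{l<k}$, and using (C1). This defines $\xi^0_k$. All assertions follow by induction on $k$. ∎

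*Proof of Lemma 1.5.* By Lemma 1.4, it suffices to consider an elementary strategy $\beta$ of $i$. Complete it to a profile by constant strategies and apply Lemma A.1. The pair $(\xi^i,\zeta^0)$ is independent of $\mathcal A^i$. For each fixed value of this pair, $\beta$ is pure, by Parts 1 and 3. Since $\theta$, $Z$, and $a^{-i}$ are $\mathcal A^i$-measurable, conditioning on the pair expresses $G^i(\beta,a^{-i})$ as an average of payoffs of pure strategies. ∎

### A.2 Section 2

*Proof of Lemma 2.2.* By (T1), $q(\eta;t,c,\kappa)=\alpha(t,c;[0,\kappa])$ is predictable on the canonical space $\mathcal M(E\times\mathcal C)$. Choose $q_k$ as in (T2), truncated to $[0,1]$, such that
$$\mathbb E\int e^{-t}|q_k-q|^2\,d\eta\to0.$$
Put $v_{n,k}(t)=q_k([c_n,\kappa_n];t,c_n(t),\kappa_n(t))$. This process is non-anticipative. It is a step process once $D_n$ contains the finitely many times occurring in $q_k$.

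The image of $\eta$ under $(\mathrm{id},q_k(\eta;\cdot))$ depends continuously on $\eta$. Thus $[c_n,\kappa_n,v_{n,k}]$ converges in law to that image as $n\to\infty$. As $k\to\infty$, these images converge in probability to the image under $(\mathrm{id},q(\eta;\cdot))$. Take $v_n=v_{n,k_n}$ with $k_n\to\infty$ sufficiently slowly. ∎

*Proof of Theorem 2.3.*

(Step 1: Coding.) Identify $\mathcal C$ with $\{0,1\}^{\mathbb N}$. Each $A^i$ is the image of $\mathcal C$ under a continuous map with a Borel section. Let $\kappa^i_n$ be the $\mathcal C$-valued step process whose even digits encode $a^i_n$ and whose odd digits are fair coins, tossed afresh by $i$ in every period. Then $a^i_n$ is a fixed continuous function of $\kappa^i_n$.

Enumerate the indicators of cylinder sets as $\chi_1,\chi_2,\dots$. In this proof, inner products and norms refer to $L^2(e^{-t}dt)$ and its tensor square.

(Step 2: Fictitious copies.) Fix $n$ and take copies $\kappa^{i,1}_n,\kappa^{i,2}_n,\dots$ of each $\kappa^i_n$. For given $i$ and $j$, put
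$$f=\chi_j(\kappa^i_n),\qquad f^l=\chi_j(\kappa^{i,l}_n),$$
$$\Sigma^{ij}=\mathbb E[f\otimes f\mid\omega^0],\qquad\Sigma^{ij}_q=4^{-q}\sum_{l\le4^q}f^l\otimes f^l .$$
Given $\omega^0$, the tensors $f^l\otimes f^l$ are independent, have mean $\Sigma^{ij}$, and have norm at most one. Hence $\mathbb E\|\Sigma^{ij}-\Sigma^{ij}_q\|^2\le4^{-q}$, and
$$\mathbb E\sum_{i\in I}\sum_{j,q\ge1}2^{q-j}\|\Sigma^{ij}-\Sigma^{ij}_q\|^2\le N .$$
By Fubini's theorem, we can freeze the private sources of all fictitious copies at values for which this bound still holds, the expectation now being over $\omega^0$ alone. The frozen copies are public processes, and
$$\mathbb E\|\Sigma^{ij}-\Sigma^{ij}_q\|^2\le N2^{j-q}\qquad\text{for all }n,i,j,q.\tag{A.1}$$

Let $\lambda_n(t)\in\mathcal C$ list all digits of all frozen copies at time $t$, together with the binary digits of the number of the current period. Use an order of listing that does not depend on $n$. Then $\lambda_n$ is public.

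(Step 3: Factorisation.) Let $(\kappa^r_n)_{r\in R}$ be a finite family of new copies. Let $\eta$ be any limit in law of $[\lambda_n,(\kappa^r_n)_r]$. We claim that, almost surely,
$$\eta=\mu(dt,d\lambda)\bigotimes_{r\in R}\alpha^r(t,\lambda;d\kappa^r).\tag{A.2}$$

Within this step, weight occupation measures by $e^{-t}$. Fix a copy $r$ of agent $i$, put $\chi=\chi_j(\kappa^r)$, and let $f=\chi_j(\kappa^r_n)$. Let $h(t,\lambda,\kappa^{-r})$ be the indicator of a product of a dyadic interval and cylinder sets, and put $\psi(t)=h(t,\lambda_n(t),\kappa^{-r}_n(t))$.

Let $\mathcal P_k$ be refining finite partitions of $\mathbb R_+\times\mathcal C$ into products of intervals and cylinders, generating the Borel sets. Let $\bar\psi(t)$ be the weighted average of $\psi$ over those $s$ for which $(s,\lambda_n(s))$ lies in the same cell of $\mathcal P_k$ as $(t,\lambda_n(t))$.

For $k$ large, depending only on $i,j,q$, the functions $f^l$ with $l\le4^q$ are constant on cells. They are then orthogonal to $\psi-\bar\psi$. Moreover, $\psi-\bar\psi$ is bounded by one and is independent of $f$ given $\omega^0$. By (A.1),
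$$\mathbb E\langle f,\psi-\bar\psi\rangle^2=\mathbb E\big\langle\Sigma^{ij}-\Sigma^{ij}_q,(\psi-\bar\psi)^{\otimes2}\big\rangle\le(N2^{j-q})^{1/2}.\tag{A.3}$$

The inner product on the left is the value, at the occupation measure, of the function
$$\eta\mapsto\eta(\chi h)-\sum_{\Lambda\in\mathcal P_k}\frac{\eta(\chi1_\Lambda)\,\eta(h1_\Lambda)}{\eta(\Lambda)},$$
where $0/0=0$. This function is bounded and continuous, since each summand is at most $\eta(\Lambda)$. Therefore (A.3) passes to the limit in $n$.

Let $k\to\infty$, using martingale convergence under $\eta$, and then let $q\to\infty$. We obtain
$$\eta(\chi h)=\eta\big(\eta(\chi\mid t,\lambda)\,h\big)\qquad\text{almost surely.}$$
There are countably many pairs $(\chi,h)$. Thus, under $\eta$, each $\kappa^r$ is independent of $\kappa^{-r}$ given $(t,\lambda)$. This proves (A.2).

(Step 4: Normalisation.) Pass to a subsequence along which, for each $i$,
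$$[\lambda_n,\kappa^i_n]\Rightarrow dt\,\mu_t(d\lambda)\,\alpha^i(t,\lambda;d\kappa).$$
The period number is asymptotically equidistributed modulo every power of two on every time interval. Hence its digits are fair coins under $\mu_t$. By the law of large numbers, the odd digits of $\kappa$ are fair coins under $\alpha^i(t,\lambda;\cdot)$. Both measures are therefore atomless, almost everywhere.

Apply Lemma 2.2 to $\lambda_n$, with trivial $c_n$, to obtain a public process $u_n$. Apply it to $(\lambda_n,\kappa^i_n)$ to obtain a process $v^i_n$ known to $i$.

Consider any limit in law of $[\lambda_n,u_n,(\kappa^r_n,v^r_n)_r]$. Its marginal on $(t,\lambda,(\kappa^r)_r)$ satisfies (A.2). By Lemma 2.2, applied to its other marginals, it is concentrated on
$$u=\mu_t([0,\lambda]),\qquad v^r=\alpha^r(t,\lambda;[0,\kappa^r]).$$
Given $t$, the variable $u$ is uniform. Given $(t,\lambda)$, the $v^r$ are independent and uniform. This proves (2.1).

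Finally, taking quantiles recovers $\lambda$ from $(t,u)$ and $\kappa^r$ from $(t,\lambda,v^r)$, almost everywhere. So the labelling resolves the profiles. If the profiles do not depend on $\omega^0$, then $\lambda_n$ is deterministic, and the last assertion follows. ∎

*Proof of Lemma 2.4.* Let $M_n$ be Brownian stochastic integrals over $(t,\infty)$ whose quadratic variations are uniformly bounded and converge in probability to a constant $\sigma^2$. Since
$$\mathbb E\big[U_ne^{\mathrm iM_n+\langle M_n\rangle/2}\big]=\mathbb EU_n,$$
we have
$$\mathbb E\big[U_n(e^{\mathrm iM_n}-e^{-\sigma^2/2})\big]\to0.\tag{A.4}$$
Assume without loss of generality that $|V_n|,|V'_n|\le1$.

(Ad 1): Apply (A.4) to $Z_n(\varphi)$, whose quadratic variation tends to $\|\varphi\|^2$.

(Ad 2): Keep $(\omega^0,\omega^J)$ and take two independent copies of $\omega^{J'}$, indicated by superscripts. Conditioning and the Cauchy–Schwarz inequality give
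$$|\mathbb E[U_nV_n\Delta_n]|^2\le\mathbb E\big[U_n^1\,\overline{U_n^2}\,\Delta_n^1\,\overline{\Delta_n^2}\big].$$
The integrals $Z^1_n(\varphi)$ and $Z^2_n(\varphi)$ share the Brownian blocks $\{0\}\cup J$ and the labels $u_n,(v_n^j)_{j\in J\cap I}$. By (2.1), their covariation tends to $\|\Pi_J\varphi\|^2=0$.

Expand the product of the $\Delta$'s and apply (A.4) to each term, in the filtration of the doubled system. In the limit, the two integrals can be replaced by independent Gaussian variables that are independent of $U_n^1\overline{U_n^2}$. The resulting expectation is zero.

(Ad 3): Take two copies of $\omega^J$ and two of $\omega^{J'}$. Let $\Delta^{kl}_n$ use the $k$-th copy of the former and the $l$-th copy of the latter. Two applications of the Cauchy–Schwarz inequality given $\omega^0$, followed by Jensen's inequality, yield
$$|\mathbb E[V_nV'_n\Delta_n]|^4\le\mathbb E\big[\Delta_n^{11}\,\overline{\Delta_n^{12}}\,\overline{\Delta_n^{21}}\,\Delta_n^{22}\big].$$
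By (2.1), each pairwise covariation of the four integrals tends to one of $\|\Pi_J\varphi\|^2$, $\|\Pi_{J'}\varphi\|^2$, and $\|\Pi_\emptyset\varphi\|^2$. All three vanish. Conclude as in Part 2. ∎

*Proof of Lemma 2.5.* The limit $Z$ is rationally linear on $\mathcal T$. Apply (A.4) with $U_n$ a bounded continuous function of the variables up to a time in $D$. It follows that $Z$ extends to a white noise satisfying (C0) at such times, and at all times by approximation. The identity linking $X$ and $Z$ passes to the limit. Predictability of $a$ follows from (T1).

Fix $T\in\mathbb N$. By (T3), we may append to the convergent vector the variables
$$p(\theta),\qquad g_T(\theta,X,\cdot)\in C(\mathcal M(A)),\qquad b(\cdot,\theta,X,\cdot,\cdot)\in L^2\big([0,T];C(\mathcal M(A)\times A;\mathbb R^d)\big).$$
Elements of the last space can be approximated by functions continuous in time. The resulting error in an integral is uniform over occupation measures, since their time marginal is fixed. Thus $g_T(\theta,X,[a_n])$ and $\int_0^T|B_n|^2dt$ converge jointly with the vector to their counterparts for $a$.

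It remains to treat the stochastic integral. Given $\delta>0$, use (T2) to choose $h=\sum_lf_l\varphi_l$ with $\mathbb E\|B1_{[0,T]}-h\|^2<\delta$. Here $\varphi_l\in\mathcal T$ is supported in $(s_l,T]$, and $f_l$ is a bounded continuous function of the variables up to time $s_l$. Let $f_{l,n}$ and $h_n$ be the same expressions before the limit.

Then $\sum_lf_{l,n}Z_n(\varphi_l)$ converges jointly to $Z(h)$. By the Itô isometry and the argument of the previous paragraph,
$$\mathbb E\Big|\int_0^TB_n\cdot dX-\sum_lf_{l,n}Z_n(\varphi_l)\Big|^2=\mathbb E\int_0^T|B_n(t)-h_n(t,y_n(t))|^2dt\to\mathbb E\|B1_{[0,T]}-h\|^2.$$
As $\delta$ is arbitrary, the stochastic integrals converge jointly, and so do the likelihoods. Apply (T4) and let $T\to\infty$. ∎

### A.3 Section 3

Equip $W$ with a metric obtained by summing bounded finite-horizon distances with summable weights. Bounded Lipschitz functions are then payoff functions. Hence convergence against payoff functions implies weak convergence.

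*Proof of Lemma 3.2.* Choose $T\in\mathbb N$ with $|g^i-g^i_T|\le\varepsilon$ for all $i$. By Lemma 1.4, there are finite sets $\hat A^i\subseteq A^i$ such that rounding a strategy to $\hat A^i$ changes payoffs by at most $\varepsilon$. For profiles with values in these sets, locality of the stochastic integral gives
$$\mathbb E[L_Tg^i_T]=\sum_z\mathbb E\big[1\{a=z\text{ on }(0,T]\}\,\Psi^i_z\big].$$
Here $z$ runs through finitely many deterministic action paths, and $\Psi^i_z$ is $L_Tg^i_T$ computed for $z$.

Each $\Psi^i_z$ is an integrable function of finitely many independent pieces, namely the types and the increment paths of each $X^k$ over each period. Partition the range of each piece into finitely many cells. Do this so finely that the $\Psi^i_z$ can be replaced by functions of the cells, with total $L^1$ error at most $\varepsilon$.

The finite game in which agents see only the cells of their observations has a mixed Nash equilibrium. Implement it with the private lotteries at time zero.

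Each piece can be represented as a function of its cell and an independent uniform variable. These variables affect neither the modified payoffs nor the opponents' strategies. Any $\hat A^i$-valued deviation is therefore a mixture of strategies of the finite game. Collecting the errors, we obtain a $5\varepsilon$-equilibrium. ∎

*Proof of Proposition 3.3.*

(Step 1: The limit.) Choose a resolving labelling by Theorem 2.3. The added private lotteries preserve $\varepsilon_n$-equilibrium, since a deviation using them is a mixture of deviations that do not. For $s\in D$, put
$$\Xi^i_{n,s}=\big(\theta^0,\ \theta^i,\ (Z_n(\varphi))_{\varphi\in\mathcal T\cap H_{i,s}},\ [u_n,v^i_n,a^i_n]|_{[0,s]}\big),$$
$$\pi^i_{n,s}=\operatorname{Law}(\Xi^i_{n,s}\mid\omega^0),$$
$$\Xi^0_{n,s}=\big(\theta^0,\ (Z_n(\varphi))_{\varphi\in\mathcal T\cap H_{\emptyset,s}},\ (\pi^i_{n,s})_{i\in I}\big).$$
Agent $i$ knows $\Xi^i_{n,s}$ at time $s$. Since the sources are independent, $\Xi^0_{n,s}$ is a function of $\omega^0$ up to time $s$.

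The variables $\Xi^i_{n,s}$ are tight in $n$, and hence so are their conditional laws. Pass to a subsequence along which all these variables converge jointly with $\theta$, $X$, $Z_n$, and $[y_n,a_n]$. On the limit space, put
$$\mathcal G^0_t=\sigma(\Xi^0_s:s\le t),\qquad\mathcal G^i_t=\mathcal G^0_t\vee\sigma(\Xi^i_s:s\le t).$$

By resolution and (T1), the limit of $[u_n,v^i_n,a^i_n]$ is carried by the graph of a $\mathcal G^i$-predictable field $a^i$. The limit of $[y_n,a_n]$ is consequently $dt\,dy\,\delta_{a(t,y)}$. Lemma 2.5 gives (C0) and the convergence of outcome laws.

It suffices to prove (C1) and (C2) for $t\in D$. For other $t$, the $\sigma$-algebras are generated by those at earlier dyadic times. For $\varphi\in\mathcal T$, write $\varphi_1=\varphi1_{[0,t]}$ and $\varphi_2=\varphi-\varphi_1$.

(Step 2: Condition (C1).) Suppose that $\Pi_\emptyset\varphi_1=0$. Let $V_n$ be a bounded continuous function of finitely many $\Xi^0_{n,s}$ with $s\le t$. Let $U$ be a bounded continuous function of $(\theta^k)_{k\in K}$.

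In $\mathbb E[UV_ne^{\mathrm iZ_n(\varphi)}]$, Lemma 2.4(1) allows us to replace $e^{\mathrm iZ_n(\varphi_2)}$ by $e^{-\|\varphi_2\|^2/2}$. Lemma 2.4(2), at time zero and with $J=\emptyset$, then does the same for $\varphi_1$. As $U$ and $V_n$ are independent, the limit satisfies
$$\mathbb E[UVe^{\mathrm iZ(\varphi)}]=\mathbb EU\cdot\mathbb EV\cdot e^{-\|\varphi\|^2/2}.$$
Thus $\mathcal G^0_t$ is independent of the pair consisting of $(\theta^k)_{k\in K}$ and the restriction of $Z$ to $H_{\emptyset,t}^\perp$. This pair generates $\mathcal S_\infty$ together with $\mathcal S^0_t\subseteq\mathcal G^0_t$. This proves (C1).

(Step 3: Condition (C2).) Fix $i$, let $J'=K\setminus\{i\}$, and put
$$\mathcal B=\mathcal S^{J'}_\infty\vee\mathcal G^0_\infty\vee\bigvee_{j\in I\setminus\{i\}}\mathcal G^j_\infty.$$
Before the limit, the variables generating $\mathcal B$ are functions of $(\omega^0,\omega^{J'})$. Let $V'_n$ be a bounded continuous function of finitely many of them. For bounded continuous $f$,
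$$\mathbb E[f(\Xi^i_{n,t})V'_n]=\mathbb E[\pi^i_{n,t}(f)V'_n].$$
This identity passes to the limit. Hence the conditional law of $\Xi^i_t$ given $\mathcal B$ is $\pi^i_t$, which is $\mathcal G^0_t$-measurable. Since $\Xi^i_t$ determines all earlier $\Xi^i_s$, we obtain
$$\mathcal G^i_t\perp\mathcal B\mid\mathcal G^0_t.\tag{A.5}$$

Next, let $H'=(H_{J'}+H_{i,t})^\perp$. The projection onto $H'$ is $(1-\Pi_{J'})(1-1_{[0,t]}\Pi_i)$, so $\mathcal T\cap H'$ is dense in $H'$. Take $\varphi\in\mathcal T\cap H'$. Let $V_n$ be a bounded continuous function of finitely many $\Xi^0_{n,s}$ and $\Xi^i_{n,s}$ with $s\le t$.

Apply Lemma 2.4(2) to $\varphi_2$ and the set $J'$, with $U_n=V_ne^{\mathrm iZ_n(\varphi_1)}$. Then apply Lemma 2.4(3) to $\varphi_1$ and $J=\{i\}$. In the limit,
$$\mathbb E[VV'e^{\mathrm iZ(\varphi)}]=\mathbb E[VV']\,e^{-\|\varphi\|^2/2}.$$
Thus $Z|_{H'}$ is independent of $\mathcal G^i_t\vee\mathcal B$.

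We have $\mathcal A^i=\mathcal S^i_t\vee\mathcal B\vee\sigma(Z|_{H'})$. Therefore every bounded $\mathcal G^i_t$-measurable $V$ satisfies
$$\mathbb E[V\mid\mathcal A^i]=\mathbb E[V\mid\mathcal S^i_t\vee\mathcal B]=\mathbb E[V\mid\mathcal S^i_t\vee\mathcal G^0_t].$$
The last equality uses (A.5) and $\mathcal S^i_t\subseteq\mathcal G^i_t$. This proves (C2).

(Step 4: Deviations.) By Lemma 1.4 and (T2), it suffices to consider an elementary deviation $\beta$ whose plans are almost surely continuous functions of finitely many available variables $\Xi^0_s,\Xi^i_s$.

For large $n$, agent $i$ can evaluate these functions at $\Xi^0_{n,s},\Xi^i_{n,s}$ and play the resulting plan at $(u_n(t),v^i_n(t))$. The labels and these variables are still those computed from the original profile. They are functions of the sources observed by $i$, so this defines a strategy $\beta_n$ of $\Gamma_n$.

By the continuous mapping theorem, $[y_n,\beta_n,a^{-i}_n]$ converges, jointly with the other variables, to the measure carried by the graph of $(\beta,a^{-i})$. Lemma 2.5 yields
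$$G^i(\beta,a^{-i})=\lim_nG^i(\beta_n,a_n^{-i})\le\lim_n\big(G^i(a_n)+\varepsilon_n\big)=G^i(a).$$
∎

*Proof of Proposition 3.4.* Fix $\varepsilon>0$ and a metric for weak convergence.

(Step 1: A simple approximate equilibrium.) By Lemma 1.4, an elementary profile close to $a$ is an approximate equilibrium with nearly the same outcome law. Apply Lemma A.1 to it and define
$$\tilde{\mathcal G}^0_t=\mathcal S^0_t\vee\sigma(\xi^0_k:t_k\le t),\qquad\tilde{\mathcal G}^i_t=\mathcal S^i_t\vee\tilde{\mathcal G}^0_t\vee\sigma(\xi^i_k:t_k\le t).$$
This is a causal randomisation supporting the elementary profile. By Lemma A.1(1), each of its deviations is a mixture, over $\zeta$, of deviations in the original randomisation.

Approximating once more by (T2), we obtain an elementary $\varepsilon$-equilibrium $\tilde a$ for $\tilde{\mathcal G}$ whose outcome law is within $\varepsilon$ of $P^a$. Its plan for agent $i$ at $t_k$ is an almost surely continuous function of
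$$\theta^0,\quad\theta^i,\quad(\xi^0_l,\xi^i_l)_{l\le k},\quad\text{and finitely many }Z(\varphi)\text{ with }\varphi\in\mathcal T\cap H_{i,t_k}.$$

(Step 2: Implementation.) In $\Gamma_n$, let $u_n$ cycle deterministically through the midpoints of $2^{\lfloor n/2\rfloor}$ equal subintervals of $[0,1]$. Split each private lottery into two independent uniform variables. The first gives $v^i_n$ in the current period. At the dates $t_k$, the second gives $\xi^i_k$, and the public lottery gives $\xi^0_k$. By the law of large numbers, $y_n$ is a labelling.

For large $n$, let each agent compute the plans of $\tilde a$ with $Z_n$ in place of $Z$ and play them at $(u_n,v^i_n)$. Call this profile $a_n$. Lemma 2.4(1), at time zero, gives $(\theta,\xi,Z_n)\Rightarrow(\theta,\xi,Z)$ with independent components. By almost sure continuity of the plans and Lemma 2.5,
$$P^{a_n}\to P^{\tilde a},\qquad G^i(a_n)\to G^i(\tilde a).\tag{A.6}$$

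(Step 3: Deviations.) Let $\beta_n$ be arbitrary strategies of $i$. We show that
$$\limsup_nG^i(\beta_n,a_n^{-i})\le G^i(\tilde a)+\varepsilon.\tag{A.7}$$
Work along a subsequence realising the upper limit.

Code $\beta_n$, with fresh coins, by a process $\kappa_n$ as in the proof of Theorem 2.3. Along a further subsequence, apply Lemma 2.2 to $(u_n,\kappa_n)$. The limiting kernel is atomless. We therefore obtain $\hat v_n$, known to $i$, such that $[u_n,\hat v_n,\beta_n]$ converges in law to a measure $dt\,du\,dv\,\delta_{\beta(t,u,v)}$.

Replace $v^i_n$ by $\hat v_n$ in the definitions of $y_n$ and $Z_n$. This does not change $Z_n$ on $H_j$ for $j\ne i$, so the opponents' plans are given by the same formulae. Under $Q$, the opponents' labels are fresh lotteries independent of $\hat v_n$. Hence (2.1) holds for families with at most one copy of $i$. Parts 1 and 2 of Lemma 2.4 are thus available with $J=\{i\}$.

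Put
$$\Xi^i_{n,s}=\big(\theta^0,\ \theta^i,\ (\xi^0_k)_{t_k\le s},\ (Z_n(\varphi))_{\varphi\in\mathcal T\cap H_{i,s}},\ [u_n,\hat v_n,\beta_n]|_{[0,s]}\big).$$
Take a joint limit of these variables with $\theta$, $X$, $Z_n$, and $\xi^{-i}=(\xi^j)_{j\in I\setminus\{i\}}$. In the limit, $\theta$, $Z$, $\xi^0$, and the $\xi^j$, $j\ne i$, are independent by Lemma 2.4(1), and the opponents play $\tilde a^{-i}$. Let $\hat{\mathcal G}^i$ be generated by the limits $\Xi^i_s$.

For $t\in D$, repeat Step 2 of the preceding proof with $J=\{i\}$. Now $V_n$ is a function of $\Xi^i_{n,t}$, and $U$ is a function of
$$(\theta^k)_{k\in K\setminus\{i\}},\qquad\xi^{-i},\qquad(\xi^0_k)_{t_k>t}.$$
As required there, $U$ is $\mathcal F^n_0$-measurable and independent of $V_n$. We conclude that $\hat{\mathcal G}^i_t$ is independent of these variables jointly with $Z|_{H_{i,t}^\perp}$.

This gives (C2) for $i$. It also shows that each $\xi^j$, $j\in I\setminus\{i\}$, is independent of $\theta$, $Z$, $\hat{\mathcal G}^i_\infty$, and the remaining lotteries, taken together. Condition (C0) follows from Lemma 2.5. Thus $\tilde{\mathcal G}$, with $\hat{\mathcal G}^i$ in place of $\tilde{\mathcal G}^i$, is a causal randomisation on the limit space, and $\beta$ is a strategy for it.

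By Lemma 2.5, the left side of (A.7) equals $G^i(\beta,\tilde a^{-i})$. By Lemma 1.5, this is at most the supremum over pure deviations. That supremum depends only on the law of $(\theta,Z,\xi^0,\xi^{-i})$. By Step 1, it is at most $G^i(\tilde a)+\varepsilon$. This proves (A.7).

(Step 4: Conclusion.) By (A.6) and (A.7), for all large $n$ the profile $a_n$ is a $2\varepsilon$-equilibrium with outcome law within $2\varepsilon$ of $P^a$. Let $\varepsilon$ decrease to zero sufficiently slowly with $n$. ∎

*Proof of Theorem 3.5.*

(Ad 2): Proposition 3.4 gives (a) $\Rightarrow$ (b), the implication (b) $\Rightarrow$ (c) is trivial, and Proposition 3.3 gives (c) $\Rightarrow$ (a). Applying Proposition 3.3 to arbitrary subsequences shows that payoffs converge.

(Ad 1): Existence follows from Lemma 3.2 and Proposition 3.3. For compactness, let $P_k$ be equilibrium outcome laws. By Proposition 3.4, there are $n_k\uparrow\infty$ and $1/k$-equilibria of $\Gamma_{n_k}$ with outcome laws within $1/k$ of $P_k$. By Proposition 3.3, a subsequence of $(P_k)$ converges to an equilibrium outcome law.

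(Ad 3): Here $\omega^0$ consists only of the public lotteries, on which the profiles of Lemma 3.2 do not depend. By Theorem 2.3, neither does the labelling. In the proof of Proposition 3.3, the $\pi^i_{n,s}$ are then deterministic, and $H_\emptyset=\{0\}$. Hence $\mathcal G^0$ is trivial. ∎

*Proof of Proposition 3.6.* The limit defining $V_\tau$ exists in $L^1$, because $L$ is a martingale and $g^i_T$ converges uniformly. For $E\in\mathcal G^i_\tau$, let $\beta_E$ follow $\beta$ after $\tau$ on $E$ and follow $a^i$ otherwise. This is a strategy. By locality of the stochastic integral,
$$\mathbb E\big[1_E\big(V_\tau(\beta)-V_\tau(a^i)\big)\big]=G^i(\beta_E,a^{-i})-G^i(a)\le0.$$
∎

*Proof of Proposition 3.8.* In the stated profile, $Y=0$, $R=1$, and $S=0$. Both agents obtain zero, and neither can obtain more.

Now consider an equilibrium in which the strategy of agent 1 does not depend on $u$. Let $x_t=\int a(t,v^1)\,dv^1$, and let $\bar c_t$ be the average of $c$ over the draws. Then
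$$Y_t=\int_0^tx_s\,ds,\qquad R=\int_0^1x_t\bar c_t\,dt.$$
Using $v^1$, agent 1 can implement any $\mathcal G^1$-predictable mean with values in $[-1,1]$.

(Step 1: The mean is public.) By (C2), $\hat x_t=\mathbb E[x_t\mid\mathcal G^2_\infty]$ has a $\mathcal G^0$-predictable version. This is clear for elementary processes and extends by the monotone class theorem.

Since $S$ is $\mathcal G^2_\infty$-measurable, replacing $x$ by $\hat x$ preserves the expectation of the first term of $g^1$. By Jensen's inequality, it strictly improves the second unless $x=\hat x$. Thus $x$ is $\mathcal G^0$-predictable on $[0,1]$.

(Step 2: Indifference of agent 1.) Put
$$S_t=\mathbb E[S\mid\mathcal G^0_t],\qquad M_t=\mathbb E\Big[\int_t^1Y_s\,ds\Bigm|\mathcal G^0_t\Big].$$
For almost all $t$, these agree with predictable processes. The first-order condition of agent 1 gives $x_t=\operatorname{sgn}(S_tf(t)-M_t)$ almost everywhere outside the set
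$$E=\{(\omega,t):S_tf(t)=M_t\}.$$

We claim that $S_t=0$ almost everywhere on $E$. Let $t'$ be obtained from $t$ by flipping binary digit number $3k$. This map preserves Lebesgue measure, and
$$|t-t'|=8^{-k},\qquad|f(t)-f(t')|=2^{-k}.$$
The process $(S_t)$ is a bounded martingale, and $(M_t)$ is a bounded martingale plus a Lipschitz process. Orthogonality of martingale increments gives
$$\mathbb E\int_0^1\big(|S_t-S_{t'}|^2+|M_t-M_{t'}|^2\big)\,dt\le C8^{-k}.$$
If both $(\omega,t)$ and $(\omega,t')$ lie in $E$, then $2^{-k}S_t\le|M_t-M_{t'}|+|S_t-S_{t'}|$. Hence
$$\mathbb E\int_0^11_E(t)\,1_E(t')\,S_t^2\,dt\le2C\,2^{-k}.$$
By continuity of translations, $1_E(t')\to1_E(t)$ in measure as $k\to\infty$. The claim follows.

(Step 3: Contradiction.) For $t<1$, we have $S=0$ almost surely on $\{S_t=0\}$. By choosing $\sigma=1$ during $(t,t+\delta]$ on that event, agent 2 gains
$$\mathbb E\big[1\{S_t=0\}\big(\delta(1-R)-\delta^2/2\big)\big].$$
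Letting $\delta\downarrow0$ shows that $R=1$ almost surely on $\{S_t=0\}$. On $\{R=1\}$, we have $|x_s|=1$ for almost all $s\le1$. Together with Step 2 and Fubini's theorem, this yields $|x|=1$ almost everywhere on $[0,1]$.

By Step 1, agent 2 can now play $c=x$ and $\sigma=0$, which gives the maximal payoff zero. So $S=0$ almost surely in equilibrium. But then $g^1=-\frac12\int_0^1Y_t^2\,dt$, and every best response of agent 1 has $x=0$ almost everywhere. This contradicts $|x|=1$. ∎
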